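\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonconvex level sets for the fractional $p$-Laplacian]
{Nonconvex level sets of fractional $p$-capacitary potentials and
$p$-torsion functions with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<s<1$. We show that the convexity theorems of Lewis and of
Sakaguchi for the $p$-Laplacian are false for the fractional
$p$-Laplacian when $p$ is large.
\begin{enumerate}
\item If $p\ge p_0(s)$ and $N>sp$, some convex body in $\R^N$ has a
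$W^{s,p}$-capacitary potential with a nonconvex superlevel set.
\item If $\Om\subset\R^N$, $N\ge2$, is any convex polytope and
$p\ge p_0(s,\Om)$, the solution of $(-\Delta_p)^su=1$ in $\Om$, $u=0$
outside $\Om$, has a nonconvex superlevel set.
\item For $p\ge p_0(s)$, both phenomena occur for smooth uniformly convex
sets, the second one in every dimension $N\ge2$.
\end{enumerate}
The second statement comes from an asymptotic formula for $u$ in a
boundary layer of width $(\log p/p)^{1/s}$.
\end{abstract}

\maketitle

\section{Introduction}

The following result is classical. We refer to \cite{Le}, \cite{CS} for
the first part and to \cite{Sa} for the second.

\begin{Theorem}[Lewis, Sakaguchi]\label{th:local}
Let $p>1$.
\begin{enumerate}
\item If $p<N$, the $p$-capacitary potential of a convex body in $\R^N$
has convex superlevel sets.
\item If $\Om$ is a bounded convex domain and $u\in W^{1,p}_0(\Om)$ solves
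$-\Delta_pu=1$, then $u^{(p-1)/p}$ is concave. In particular the
superlevel sets of $u$ are convex.
\end{enumerate}
\end{Theorem}

We ask whether Theorem \ref{th:local} remains true for the fractional
$p$-Laplacian
$$
\cL u(x)=\mathrm{P.V.}\int_{\R^N}\frac{g(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
\qquad g(t)=|t|^{p-2}t,\quad 0<s<1 .
$$
If $sp<N$, the \emph{capacitary potential} of a convex body $K$ is the
minimizer of
$$
\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy
$$
among all $u\in L^{Np/(N-sp)}(\R^N)$ with $u=1$ on $K$. The \emph{torsion
function} of a bounded domain $\Om$ is the weak solution
$u\in W^{s,p}(\R^N)$ of
\begin{equation}\label{torsion}
\left\{
\begin{array}{rcll}
\cL u&=&1&\text{ in }\Om,\\
u&=&0&\text{ in }\R^N\setminus\Om .
\end{array}\right.
\end{equation}

For $p=2$ the known answers are positive. Novaga and Ruffini \cite{NR}
proved that the capacitary potential has convex superlevel sets when
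$s=\frac12$; see \cite{CL} for the related Brunn--Minkowski inequalities.
For $s=\frac12$ the torsion function of a convex domain is concave. This
is due to Kulczycki \cite{Ku} in the plane, and strict concavity is studied
in \cite{LS}. All orders are covered by the next result, obtained recently
in \cite{SPC}.

\begin{Theorem}\label{th:linear}
Let $p=2$, $0<s<1$, and let $\Om$ be a bounded convex domain. If $u$ solves
\eqref{torsion}, then $u^{1/(2s)}$ is concave in $\Om$.
\end{Theorem}

For $p\ne2$ we know of no answer to either question. The state of the
subject is discussed in \cite[Section 7.3]{GS}, where approximate concavity
is obtained for $s$ close to $1$. Counterexamples are available for other
equations: see \cite{HNS} for local semilinear problems and \cite{DFGP} for
the log-concavity of the first eigenfunction of $(-\Delta)^s$.

Our purpose is to show that, for every $s$, both parts of Theorem
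\ref{th:local} fail for $\cL$. We begin with the capacitary problem.

\begin{Theorem}\label{th:cap}
For each $0<s<1$ there is $p_0(s)$ with the following property. If
$p\ge p_0(s)$ and $N>sp$, there is a convex body in $\R^N$ whose capacitary
potential has a nonconvex superlevel set.
\end{Theorem}

For problem \eqref{torsion} no special domain is needed. Let $\Om$ be a
bounded convex domain and $d=\dist(\cdot,\R^N\setminus\Om)$. For
$\xi\in\partial\Om$ we denote by
$$
D(\xi)=\max\{d(y):\ y\in\overline\Om,\ |y-\xi|=d(y)\}
$$
the radius of the largest ball in $\Om$ that touches $\xi$. The function
$D$ is upper semicontinuous. We call $\xi$ a \emph{flat point} if
$\partial\Om$ agrees with a hyperplane near $\xi$. In that case $D(\xi)>0$.

\begin{Theorem}\label{th:tor}
Let $0<s<1$ and $N\ge2$. Assume that the bounded convex domain
$\Om\subset\R^N$ has two flat points $\xi_0,\xi_2$ in the same supporting
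hyperplane with $D(\xi_0)<D(\xi_2)$. Then, for all sufficiently large $p$,
the torsion function of $\Om$ has a nonconvex superlevel set. This applies
to every convex polytope.
\end{Theorem}

Thus, for large $p$, neither a positive power nor the logarithm of the
torsion function of a square is concave.

As $p\to\infty$, equations driven by $\cL$ turn into equations for
H\"older quotients, see \cite{CLM}, \cite{LL}, \cite{FP}. The torsion
function tends to $d^s$, which is concave, so the defect disappears in the
limit. It is found in a thin boundary layer, which we now describe. For
$1\le n<N$ we set
$$
b_{N,n}=\int_{\R^{N-n}}\frac{dz}{(1+|z|^2)^{(N+sp)/2}},
\qquad b_{N,N}=1,\qquad A=\frac{sp}{b_{N,1}} .
$$

\begin{Theorem}\label{th:layer}
Let $0<s<1$, $N\ge1$, and let $\xi$ be a flat point of a bounded convex
domain $\Om\subset\R^N$, with inner unit normal $\nu$. Let $t_p>0$ satisfy
\begin{equation}\label{depth}
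\lim_{p\to\infty}\frac{p\,t_p^s}{\log p}=a\in(0,\infty).
\end{equation}
Then the torsion function $u_p$ of $\Om$ satisfies, as $p\to\infty$,
$$
u_p(\xi+t_p\nu)^{p-1}=A\,t_p^{sp}\,p^{\,k+o(1)},
\qquad k=\Big(1-\frac{a}{D(\xi)^s}\Big)_+ .
$$
\end{Theorem}

The two counterexamples have different causes. In the torsion problem, a
point close to the boundary is pushed up both by the right-hand side and by
the values of $u$ at distance $D(\xi)$. The larger effect wins, and the
resulting convex corner in $k$ bends the level set the wrong way. In the
capacitary problem we use a very thin cone. Seen from a fixed distance, the
cone is surrounded by a halo of density $e^{-r^s}$, which is not
log-concave since $s<1$.

Our thresholds for $p$ are not explicit, and we do not determine the exact
range of $p$ in which convexity fails.

The plan is the following. In Section \ref{sec:main} we estimate $\cL$ on
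powers of Lipschitz functions. These powers serve as barriers and give
Theorems \ref{th:layer} and \ref{th:tor}. We then prove a nonexistence
result outside a thin cone in $\R^3$, from which Theorem \ref{th:cap}
follows by compactness. In Section \ref{sec:appl} we apply these results to
smooth sets in high dimensions, and to power concavity on an interval.

We shall rely on the following quantitative form of the subadditivity of
$t^\ga$.

\begin{Lemma}\label{lm:alg}
Let $0<\ga\le\ga_0<1$. There is $c=c(\ga_0)>0$ such that
$$
1-\sigma^\ga\le(1-c\,\sigma^\ga)(1-\sigma)^\ga
\qquad\text{for }0\le\sigma\le1 .
$$
\end{Lemma}

\begin{proof}
Let $\sigma_0=2^{-1/(1-\ga_0)}$. If $\sigma\le\sigma_0$, then
$(1-\sigma)^\ga\ge1-\sigma\ge1-\sigma^\ga/2$, and we use
$(1-\sigma^\ga/2)^2\ge1-\sigma^\ga$. If $\sigma\ge\sigma_0$, then
$1-\sigma^\ga\le1-\sigma\le(1-\sigma_0)^{1-\ga_0}(1-\sigma)^\ga$.
\end{proof}

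\section{Proof of the main results}\label{sec:main}

We first fix the setting. From now on $s$ is fixed and
$$
\al=sp,\qquad \ga=\frac{\al}{p-1},\qquad J(z)=|z|^{-N-\al},\qquad
\omega(z)=(1+|z|)^{-N-\al}.
$$
Note that $\ga=s+O(1/p)$. We always take $p>2$ so large that
$\ga\le(1+s)/2$; in particular $p-1>\al$. Unless $p$ is said to be fixed,
the constants $c,C>0$ do not depend on $p$, and $o(1)$ refers to
$p\to\infty$. A quantity is \emph{negligible} if it is $O(p^{-j})$ for
every $j$.

We write $b=b_{N,1}$, so that $cp^{-(N-1)/2}\le b\le C$. The integral of
$J$ over a hyperplane at distance $t$ from the origin is $b\,t^{-1-\al}$.
Hence, for a unit vector $e$,
\begin{equation}\label{half}
\int_{\{z\cdot e\ge t\}}J(z)\,dz=\frac{t^{-\al}}{A}.
\end{equation}

Let $f$ be a constant. A function $u\in L^\infty(\R^N)\cap
W^{s,p}_{loc}(\R^N)$ is a weak solution of $\cL u=f$ in an open set $U$ if
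$$
\frac12\iint g(u(x)-u(y))(\zeta(x)-\zeta(y))J(x-y)\,dx\,dy=f\int\zeta\,dx
$$
for all $\zeta\in W^{s,p}(\R^N)$ with compact support in $U$. The
capacitary potential of $K$ takes values in $[0,1]$ and solves $\cL u=0$
outside $K$. Capacitary potentials and torsion functions increase with the
set. We use two known regularity results.

\smallskip
(R1) \emph{The torsion function of a bounded domain is bounded and
continuous inside the domain. It is continuous on $\R^N$ if the domain is
of class $C^{1,1}$.} See \cite{IMS}. It is therefore continuous on $\R^N$
for every bounded convex $\Om$: compare with a smooth domain that contains
$\Om$ and touches it at a given boundary point.

\smallskip
(R2) \emph{Let $F$ be closed, with $|F\cap B_r(y)|\ge\theta_0r^N$ for all
$y\in F$ and $r\le1$. A weak solution $V$ of $\cL V=0$ in $\R^N\setminus F$
that vanishes on $F$ is continuous on $\R^N$. Its modulus of continuity on
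$B_r$ is controlled by $N,s,p,\theta_0,r$, $\sup_{B_{2r}}|V|$ and
$\int|V|^{p-1}\omega$.} See \cite{DKP} for the interior estimate and
\cite{KKP} for the estimate at the boundary.

\smallskip
We call $\vp$ \emph{admissible at $x$} if it is measurable, locally
bounded, Lipschitz near $x$, and $\int|\vp|^{p-1}\omega<\infty$. Since
$p-1>\al$, the integral $\cL\vp$ then converges absolutely and is
continuous near $x$. If $\vp$ depends only on $n$ variables, Fubini's
theorem relates the operators in $\R^N$ and $\R^n$ by
\begin{equation}\label{lift}
\cL_{\R^N}\vp=b_{N,n}\,\cL_{\R^n}\vp .
\end{equation}

Let $w$ be continuous with $\int|w|^{p-1}\omega<\infty$. We say that $w$ is
a \emph{viscosity solution} of $\cL w=f$ in $U$ if, whenever $x\in U$,
$\vp$ is admissible at $x$ and $\vp(x)=w(x)$,
\begin{equation}\label{touch}
\vp\ge w\text{ in }\R^N\ \Rightarrow\ \cL\vp(x)\le f,\qquad
\vp\le w\text{ in }\R^N\ \Rightarrow\ \cL\vp(x)\ge f .
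\end{equation}
The next fact is standard, see \cite{LL}, \cite{KKL}. We give the argument
because our test functions are only Lipschitz.

\begin{Lemma}\label{lm:visc}
A continuous weak solution $u$ of $\cL u=f$ in $U$ is a viscosity solution.
\end{Lemma}

\begin{proof}
Suppose that $\vp\ge u$, $\vp(x_0)=u(x_0)$ and $\cL\vp(x_0)>f$. For small
$r$ and $\eta$, the function $\tilde\vp=\vp-\eta(r-|\cdot-x_0|)_+$
satisfies $\cL\tilde\vp>f$ in $B_r(x_0)$. The function
$\zeta=(u-\tilde\vp)_+$ belongs to $W^{s,p}(\R^N)$, vanishes outside
$B_r(x_0)$, and is positive near $x_0$. Therefore
$$
\frac12\iint\big[g(u(x)-u(y))-g(\tilde\vp(x)-\tilde\vp(y))\big]
(\zeta(x)-\zeta(y))J(x-y)=\int(f-\cL\tilde\vp)\zeta<0 .
$$
The integrand on the left is nonnegative, a contradiction. The other
implication is symmetric.
\end{proof}

All our test functions are built from powers $\be^\ga$ of Lipschitz
functions. The first estimate says that comparable values of $\be$ hardly
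interact.

\begin{Lemma}\label{lm:short}
Let $\be(x)>0$, $\Lambda>0$ and $M\ge2$. Let $E$ be a measurable set on
which
$$
|\be(y)-\be(x)|\le\Lambda|x-y|,\qquad M^{-1}\be(x)\le\be(y)\le M\be(x).
$$
Then
$$
\int_E|\be(x)^\ga-\be(y)^\ga|^{p-1}J(x-y)\,dy\le
C\Lambda^\al(\log M)\exp(-c\,p\,M^{-\ga}).
$$
In particular the integral is negligible if $\Lambda^\al\le p^C$ and
$M\le Cp^\theta$ for a fixed $\theta<1/s$.
\end{Lemma}

\begin{proof}
Set $Q(y)=|\be(x)^\ga-\be(y)^\ga|(\Lambda|x-y|)^{-\ga}$ and
$\tau=\Lambda|x-y|/\be(x)$. The integrand equals
$\Lambda^\al Q^{p-1}|x-y|^{-N}$. By Lemma \ref{lm:alg} and the inequality
$|1-\sigma^\ga|\le|1-\sigma|$, we have on $E$
$$
Q\le\min\{1-cM^{-\ga},\ \tau^{1-\ga},\ (M/\tau)^\ga\}.
$$
Thus $Q^{p-2}\le\exp(-c(p-2)M^{-\ga})$ and
$\int_EQ\,|x-y|^{-N}dy\le C\log M$.
\end{proof}

The second estimate controls the contribution of all smaller values.

\begin{Lemma}\label{lm:down}
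Let $\be\ge0$ be $1$-Lipschitz on $\R^N$ with $\be(x)>0$, and put
$$
I=\int_{\R^N}(\be(x)^\ga-\be(y)^\ga)_+^{p-1}J(x-y)\,dy .
$$
Then $I\le C/p$. If $\be=(\min_{1\le i\le n}\ell_i)_+$, with $\ell_i$ affine
and $|\nabla\ell_i|\le1$, then $I\le Cn/A$.
\end{Lemma}

\begin{proof}
By scaling we may take $\be(x)=1$. Since
$1-(1-t)_+^\ga\le\min\{t,1\}$,
$$
\int_0^\infty\big(1-(1-t)_+^\ga\big)^{p-1}\frac{dt}{t^{1+\al}}
\le\frac1{p-1-\al}+\frac1\al\le\frac C\al .
$$
The first claim follows from $\be(y)\ge(1-|x-y|)_+$ and polar coordinates.
For the second, bound the integrand by the sum of the corresponding
integrands with $\ell_i(y)_+$ in place of $\be(y)$. We have
$\ell_i(y)\ge1-(e_i\cdot(x-y))_+$ for a unit vector $e_i$, and we integrate
first over the hyperplanes orthogonal to $e_i$.
\end{proof}

In the next two lemmas $\Om,\xi,\nu,a,t_p,k$ are as in Theorem
\ref{th:layer}, and $x_p=\xi+t_p\nu$.

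\begin{Lemma}\label{lm:upper}
Let $\ka_0>k$. For large $p$ there is a function $\vp$ that vanishes
outside $\Om$, is Lipschitz in $\Om$, and satisfies $\inf_\Om\vp>0$,
$$
\cL\vp\ge2\ \text{ in }\Om,\qquad
\vp(x_p)^{p-1}\le A\,t_p^\al\,p^{\ka_0+o(1)} .
$$
\end{Lemma}

\begin{proof}
Choose $D_0>D(\xi)$ with $1-aD_0^{-s}<\ka_0$. On the compact set
$\{d\ge D_0\}$ we have $d(y)<|y-\xi|$. Hence there is $\eta\in(0,1)$ such
that
\begin{equation}\label{beyond}
d(y)\le(1-\eta)|x-y|\qquad\text{if }|x-\xi|\le\eta,\ d(y)\ge D_0 .
\end{equation}
Let $R=\max d$ and fix $M_0\ge2$ with $aM_0^s\ge2R^s$. In $\Om$ define
$$
\ka(x)=\ka_0+\min\{|x-\xi|/\eta,1\},\qquad
\be=\max\big\{d,\ t_p,\ \min\{p^{\ka/\al}d,\,M_0t_p\}\big\}.
$$
The Lipschitz constant of $\be$ is at most $1+C\log p/p$, and $\be=d$
wherever $\be>M_0t_p$. We take $\vp=(3A)^{1/(p-1)}\be^\ga$ in $\Om$ and
$\vp=0$ elsewhere. The bound at $x_p$ holds because
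$\be(x_p)=p^{\ka(x_p)/\al}t_p$ and $\ka(x_p)\to\ka_0$.

Fix $x\in\Om$. The complement of $\Om$ contains a half-space at distance
$d(x)$ from $x$. By \eqref{half},
\begin{equation}\label{super}
\frac13\cL\vp(x)\ge\Big(\frac{\be(x)}{d(x)}\Big)^\al-G(x),\qquad
G(x)=A\int_\Om(\be(y)^\ga-\be(x)^\ga)_+^{p-1}J(x-y)\,dy .
\end{equation}
By Lemma \ref{lm:short}, the points with $\be(y)\le p\be(x)$ give a
negligible part of $G(x)$. At the other points $\be(y)=d(y)$.

Let $\ell$ denote the distance to the half-space just mentioned. Then
$d\le\ell$ in $\Om$, and $\ell(x)=d(x)\le\be(x)$. For $D'\in\{R,D_0\}$, we
integrate over the level sets of $\ell$. The points with
$p\be(x)<d(y)\le D'$ contribute to $G(x)$ at most
\begin{align*}
&Ab\Big(1-\frac{\be(x)^\ga}{D'^\ga}\Big)_+^{p-1}
\int_{p\be(x)}^\infty\frac{\min\{t,D'\}^\al}{(t-\be(x))^{1+\al}}\,dt\\
&\qquad\le Cp\log p\ \exp\Big(-(p-1)\frac{\be(x)^\ga}{D'^\ga}\Big).
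\end{align*}
Here we used $t-\be(x)\ge(1-1/p)t$ and $\be(x)\ge t_p\ge p^{-C}$. By
\eqref{depth} we have $(p-1)t_p^\ga=(a+o(1))\log p$. There are three cases.

If $\be(x)\ge M_0t_p$, the choice $D'=R$ gives $G(x)=o(1)$, while
$\be(x)/d(x)\ge1$.

If $\be(x)<M_0t_p$ and $|x-\xi|\ge\eta$, the same choice gives
$G(x)\le Cp\log p$, while $(\be(x)/d(x))^\al\ge p^{\ka_0+1}$.

If $\be(x)<M_0t_p$ and $|x-\xi|<\eta$, we choose $D'=D_0$. By
\eqref{beyond}, the points with $d(y)\ge D_0$ contribute at most
$CA(1-\eta)^\al$. Hence $G(x)\le p^{1-aD_0^{-s}+o(1)}+o(1)=o(p^{\ka_0})$,
while $(\be(x)/d(x))^\al\ge p^{\ka_0}$.

These estimates are uniform in $x$, so \eqref{super} gives $\cL\vp\ge2$
for large $p$.
\end{proof}

\begin{Lemma}\label{lm:lower}
Let $\ka=0$ or $0<\ka<k$. For large $p$ there is a continuous function
$\psi\ge0$ that vanishes outside $\Om$, is locally Lipschitz in
$\{\psi>0\}$, and satisfies
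$$
\cL\psi\le\tfrac12\ \text{ in }\{\psi>0\},\qquad
\psi(x_p)^{p-1}\ge c\,A\,t_p^\al\,p^{\ka}.
$$
\end{Lemma}

\begin{proof}
Choose $0<D_2<D_1<D(\xi)$, with $\ka<1-aD_2^{-s}$ if $\ka>0$. Let $H$ be the
closed half-space that contains $\Om$ and has $\xi$ on its boundary. The
closed ball with center $\xi+D_1\nu$ and radius $D_1$ meets $\partial\Om$
only at the flat point $\xi$. It therefore lies in the interior of
$\overline\Om$ relative to $H$. Cover it by finitely many small cubes,
intersect them with $H$, and take the convex hull. This gives an open
convex polytope $P\subset\Om$ whose closure is a neighborhood of the ball
in $H$. Writing $d_P=\dist(\cdot,\R^N\setminus P)$, we get $\eta>0$ such
that
\begin{equation}\label{column}
d_P(y'+t\nu)=t\qquad\text{for }y'\in\partial H,\ |y'-\xi|\le2\eta,\
0\le t\le D_1 .
\end{equation}
We may assume $\eta<D_2$. Let $Q\subset B_\eta(\xi)$ be an open cube
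centered at $\xi$, and set
$$
\be_1=\min\{d_P,d_Q,t_p\},\qquad \be=\max\{d_P,\,p^{\ka/\al}\be_1\},\qquad
\psi=(c_0A)^{1/(p-1)}\be^\ga .
$$
Since $\be_1(x_p)=t_p$, the bound at $x_p$ holds.

If $\be(x)=d_P(x)>0$, we use $\be\ge d_P$ and apply Lemma \ref{lm:down} to
$d_P$. This gives $\cL\psi(x)\le Cc_0\le\frac12$ for a small constant $c_0$.

Now let $\be(x)>d_P(x)$. Then $\ka>0$ and $x\in P\cap Q$, so $x=x'+t'\nu$
with $x'\in\partial H$, $|x'-\xi|\le\eta$ and $0<t'<\eta$. Also
$\be(x)\le p^{\ka/\al}t_p$. By Lemma \ref{lm:down} applied to $\be_1$, the
points with $\be(y)<\be(x)$ contribute at most $Cc_0p^\ka$ to $\cL\psi(x)$.
Among the others we keep only
$$
y=y'+t\nu,\qquad y'\in\partial H,\quad|y'-x'|\le\eta,\quad D_2\le t\le D_1 .
$$
For them $\be(y)\ge t$ by \eqref{column}, and
$|x-y|^2\le t^2+|y'-x'|^2$. For large $p$, at least half of the integral
defining $b$ comes from $|z|\le\eta/D_1$. So these points give a negative
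contribution of size at least
$$
c_0\,\frac{Ab}2\int_{D_2}^{D_1}\Big(1-\frac{\be(x)^\ga}{t^\ga}\Big)^{p-1}
\frac{dt}t\ \ge\ p^{\,1-aD_2^{-s}+o(1)} .
$$
By the choice of $D_2$, we get $\cL\psi(x)\le0$ for large $p$.
\end{proof}

We can now prove the results on the torsion function.

\medskip
\noindent{\bf Proof of Theorem \ref{th:layer}.}
Let $\vp$ and $\psi$ be given by Lemmas \ref{lm:upper} and \ref{lm:lower}.
Suppose that $\mu=\sup(u_p-\vp)>0$. By (R1) and $\inf_\Om\vp>0$, the
supremum is attained at some $x\in\Om$. Applying \eqref{touch} to $\vp+\mu$
gives $\cL\vp(x)\le1$, which is false. In the same way, a positive maximum
of $\psi-u_p$ would give a point of $\{\psi>0\}$ where $\cL\psi\ge1$. Hence
$\psi\le u_p\le\vp$. Since $\ka$ and $\ka_0$ can be taken arbitrarily close
to $k$, the theorem follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:tor}.}
Choose $a$ with $D(\xi_0)^s<a<D(\xi_2)^s$. The flat points in a given
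supporting hyperplane form a convex set. By upper semicontinuity, the flat
point $\xi_1=(1-\vartheta)\xi_0+\vartheta\xi_2$ satisfies $D(\xi_1)^s<a$
for some small $\vartheta>0$. The exponents $k$ at the three points are thus
$k_0=k_1=0$ and $k_2>0$. Let $t_p=(a\log p/p)^{1/s}$ and
\begin{equation}\label{points}
\begin{gathered}
x^0=\xi_0+t_p\nu,\qquad
x^2=\xi_2+t_p\Big(1-\frac{k_2\log p}\al\Big)\nu,\\
x^1=(1-\vartheta)x^0+\vartheta x^2
=\xi_1+t_p\Big(1-\frac{\vartheta k_2\log p}\al\Big)\nu .
\end{gathered}
\end{equation}
All three depths satisfy \eqref{depth}. Theorem \ref{th:layer} gives
$$
u_p(x^i)^{p-1}=A\,t_p^\al\,p^{o(1)}\quad(i=0,2),\qquad
u_p(x^1)^{p-1}=A\,t_p^\al\,p^{-\vartheta k_2+o(1)} .
$$
Therefore $u_p(x^1)<\min\{u_p(x^0),u_p(x^2)\}$ for large $p$.

On a facet of a polytope, $D$ is positive in the relative interior and
tends to zero at the relative boundary. So the hypothesis holds for every
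convex polytope. \qed

\medskip
We turn to the capacitary problem. In $\R^3$ we write $y=(y_1,y')$ and
consider the thin cone
$$
K=\{y:\ 0\le y_1\le1,\ |y'|\le\e y_1\},\qquad \e=(p-1)^{-1/\ga}.
$$
Note that $\e=(1+o(1))p^{-1/s}$, so that $p\e\to0$.

A function is quasiconvex if its sublevel sets are convex. Let $w\ge0$ be
continuous and quasiconvex on $\R^N$, with $w(0)=0$. Then $w$ is
nondecreasing along rays from the origin. Moreover, separating a point $y$
from the open convex set $\{w<w(y)\}$, we find a unit vector $e$ with
\begin{equation}\label{sep}
w\ge w(y)\quad\text{ on }\{z:\ z\cdot e\ge|y|\}.
\end{equation}

\begin{Theorem}\label{th:cone}
Let $p$ be large, depending only on $s$, and let $f\ge0$ be a constant. Let
$w\ge0$ be continuous and quasiconvex on $\R^3$, with $w=0$ on $K$. If $w$
is a viscosity solution of $\cL w=f$ in $\R^3\setminus K$, then $w\equiv0$
and $f=0$.
\end{Theorem}

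\begin{proof}
Assume the contrary. In this proof $N=3$, $d=\dist(\cdot,K)$,
$$
\rho=p^{2/s},\qquad \delta=\e/p,\qquad v=w^{1/\ga}.
$$
All estimates will be uniform in $w$ and $f$. Multiplying $w$ by a constant,
we normalize
\begin{equation}\label{norm}
f+\int_{|y|\ge\rho}w^{p-1}J(y)\,dy=1 .
\end{equation}
This is possible because the left-hand side is finite, and is positive by
\eqref{sep}. In the first two steps we prove
\begin{equation}\label{crude}
\min\{d,2\}\le v\le\Big(1+\frac{C\log p}p\Big)\max\{d,\delta\}
\quad\text{ in }\R^3 .
\end{equation}

\smallskip
\emph{Step 1: the lower bound.} Let $\be=\min\{d,2,(6-|y|)_+\}$. Suppose
that $\be^\ga-w$ has a positive maximum $\mu$ at $x$. Then $x\notin K$,
$|x|<6$ and $w(x)\le2$. We use in \eqref{touch} the function equal to
$\be^\ga-\mu$ in $B_\rho$ and to $w$ outside. By Lemma \ref{lm:down},
$$
f\le\frac Cp-\int_{|y|\ge\rho}g(w(y)-w(x))J(x-y)\,dy .
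$$
In this integral $J(x-y)=(1+o(1))J(y)$. Treating the cases $w(y)\ge8p$ and
$w(y)<8p$ separately, we also have
$$
g(w(y)-w(x))\ge\tfrac34w(y)^{p-1}-2(8p)^{p-1}.
$$
Since $\rho^{-\al}=p^{-2p}$, we obtain $f+\frac34(1-f)\le o(1)$, which is
absurd. Hence $v\ge\be$. This is the lower bound for $|y|\le4$, and it gives
$v\ge2$ for $|y|=4$. Monotonicity along rays covers $|y|>4$.

\smallskip
\emph{Step 2: the upper bound.} By \eqref{sep}, \eqref{half} and
\eqref{norm},
\begin{equation}\label{far}
w(y)^{p-1}\le A|y|^\al\le2A\,d(y)^\al\qquad\text{for }|y|\ge\rho .
\end{equation}
Now let $\be=\max\{d,\delta\}$. Let $|x|<\rho$ and let $\bar x$ be the point
of $K$ nearest to $x$. The set $\bar x+\frac\delta{2p}(K-\bar x)$ lies in
$K$ and within distance $(1+1/p)\be(x)$ of $x$. Its volume is at least
$p^{-C}$, and $\be(x)\le\rho$. So there is $j_0=j_0(s)>0$ such that
\begin{equation}\label{massK}
\int_KJ(x-y)\,dy\ge p^{-j_0}\be(x)^{-\al}.
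\end{equation}
Put $j=j_0+1$ and $\tilde\be=(\rho/\be)^{j/\al}\be$. Let $\lambda$ be the
least number with $w\le\lambda\tilde\be^\ga$ in $\overline{B_{p\rho}}$. In
view of \eqref{far}, it suffices to show that $\lambda^{p-1}\le p^C$.

We may assume $\lambda^{p-1}>2Ap^j$. By \eqref{far}, equality then holds at
some $x\notin K$ with $|x|<\rho$. Let $\vp$ be equal to $0$ on $K$, to
$\lambda\tilde\be^\ga$ in $B_{p\rho}\setminus K$, and to $w$ elsewhere. By
\eqref{touch}, $\cL\vp(x)\le f\le1$. Set
$T=\lambda^{p-1}(\rho/\be(x))^j\ge\lambda^{p-1}$. We bound $\cL\vp(x)$ from
below, region by region.
\begin{itemize}
\item By \eqref{massK}, $K$ contributes at least $Tp^{-j_0}$.
\item For $|y|\ge p\rho$ we have $J(x-y)\le CJ(y)$. By \eqref{norm}, this
region contributes at least $-C$.
\item In $B_{p\rho}\setminus K$, the points with $\be(y)\le\be(x)$ give a
nonnegative contribution.
\item The Lipschitz constant $\Lambda$ of $\tilde\be$ satisfies
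$\Lambda^\al\le(\rho/\delta)^j\le p^C$. By Lemma \ref{lm:short}, the points
with $\be(x)<\be(y)\le p\be(x)$ contribute $\lambda^{p-1}$ times a negligible
quantity.
\item If $\be(y)>p\be(x)$, then $|x-y|\ge(1-1/p)\be(y)\ge\delta$, and so
$\vp(y)^{p-1}\le CTp^{-j}|x-y|^\al$. These points contribute at least
$-CTp^{-j}\log p$.
\end{itemize}
Altogether $1\ge\frac12Tp^{-j_0}-C$. This proves \eqref{crude}.

\smallskip
\emph{Step 3: the operator at unit distance from $K$.} Fix $\theta$ with
$\max\{1,\frac2{3s}\}<\theta<\frac1s$, and let $M=p^\theta$. Define
\begin{gather*}
S=f+\int_{\{v\ge M\}}(w-1)^{p-1}J(y)\,dy,\qquad
\mu_p=\e^2\int_\R\frac{d\tau}{(1+\tau^2)^{(3+\al)/2}},\\
Z=\Big(\frac vd\Big)^\al,\qquad
m(h)=\int_{\R^2}\exp\big(-(|\zeta|-h)_+^s\big)\,d\zeta .
\end{gather*}
Fix $h\in(0,1)$, and let $X=(h,1,0)$ and $B=B_{1/4}(X)$. We claim that,
uniformly for $|x-X|\le p^{-1/3}$,
\begin{equation}\label{outer}
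\int_{\R^3\setminus B}g(w(x)-w(y))J(x-y)\,dy
=(1+o(1))Z(x)\mu_pm(h)-(1+o(1))(S-f).
\end{equation}
By \eqref{crude}, each of $d(x)$, $v(x)$, $w(x)$ equals $1+O(p^{-1/3})$.
Also $Z(x)\mu_p\ge p^{-C}$, so negligible errors can be absorbed in the first
term on the right. We split $\R^3\setminus B$ into three parts.

On $\{v\ge M\}$ we have $|y|\ge M/2$ by \eqref{crude}. As $p/M\to0$, this
gives $J(x-y)=(1+o(1))J(y)$. Moreover $p\,|w(x)-1|\,M^{-\ga}\to0$, so
$$
(w(y)-w(x))^{p-1}=(1+o(1))(w(y)-1)^{p-1}.
$$
This part gives the second term in \eqref{outer}.

On $\{v<M,\ d>1/M\}\setminus B$ the ratio $v(y)/v(x)$ lies between $1/(2M)$
and $2M$. Since $|x-y|\ge1/5$, \eqref{crude} also gives
$$
|v(x)-v(y)|\le(1+C\log p/p)|x-y| .
$$
By Lemma \ref{lm:short}, this part is negligible.

On $\{d\le1/M\}$ we have $w(y)<w(x)$ and $|x'-y'|=d(x)+O(1/M)$. Hence
$$
J(x-y)=(1+o(1))\big(d(x)^2+(y_1-x_1)^2\big)^{-(3+\al)/2}.
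$$
We write $y'=\e\zeta$ and use $w(x)^{p-1}=Z(x)d(x)^\al$. This part then
equals $(1+o(1))Z(x)\mu_p\int F_p\,d\pi_p$, where
$$
F_p(y_1)=\int_{\{\zeta:\ d(y_1,\e\zeta)\le1/M\}}
\Big(1-\frac{w(y_1,\e\zeta)}{w(x)}\Big)^{p-1}d\zeta ,
$$
and $\pi_p$ is the probability measure on $\R$ with density proportional to
$(d(x)^2+(y_1-x_1)^2)^{-(3+\al)/2}$. The measures $\pi_p$ concentrate at $h$.

Recall that $(p-1)\e^\ga=1$, and note that
$d(y_1,\e\zeta)\ge\e(|\zeta|-1)_+$. By \eqref{crude}, the integrand of $F_p$
is at most $\exp(-\frac12(|\zeta|-1)_+^\ga)$. So the $F_p$ are uniformly
bounded. If $y_1\to h$ as $p\to\infty$ and $\zeta$ is fixed, then
$d(y_1,\e\zeta)/\e\to(|\zeta|-h)_+$. Since $\delta/\e\to0$, \eqref{crude}
yields
$$
(p-1)\,w(y_1,\e\zeta)\to(|\zeta|-h)_+^s .
$$
As $\e M\to0$, dominated convergence gives $F_p(y_1)\to m(h)$. Thus
$\int F_p\,d\pi_p\to m(h)$, and \eqref{outer} is proved.

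\smallskip
\emph{Step 4: the value of $Z$.} We show that, if $|x^*-X|\le C/p$, then
\begin{equation}\label{Z}
Z(x^*)\,\mu_p\,m(h)=(1+o(1))S .
\end{equation}
On $\overline B$ we have $0\le\log(v/d)\le C\log p/p$. Let $x$ maximize
$\log(v/d)-p^{-1/2}|\cdot-x^*|$ over $\overline B$. Then $Z(x^*)\le Z(x)$ and
$|x-x^*|\le Cp^{-1/2}\log p$, so \eqref{outer} applies at $x$. The function
$$
\be(y)=\frac{v(x)}{d(x)}\,d(y)\,
\exp\big(p^{-1/2}(|y-x^*|-|x-x^*|)\big)
$$
satisfies $\be\ge v$ in $B$, with equality at $x$. In $B$ its Lipschitz
constant is at most $1+Cp^{-1/2}$, and $\frac12\le\be/\be(x)\le2$. By Lemma
\ref{lm:short},
$$
\int_B|\be(x)^\ga-\be(y)^\ga|^{p-1}J(x-y)\,dy\le Ce^{C\sqrt p-cp},
$$
which is negligible. We use in \eqref{touch} the function equal to
$\be^\ga$ in $B$ and to $w$ outside. Together with \eqref{outer}, this gives
$Z(x)\mu_pm(h)\le(1+o(1))S$. This is the upper bound in \eqref{Z}, and it
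shows that $S>0$. For the lower bound we minimize
$\log(v/d)+p^{-1/2}|\cdot-x^*|$, change the sign in the exponential, and
touch from below.

\smallskip
\emph{Step 5: conclusion.} In polar coordinates,
$$
m(h)=\pi\Big(h^2+2\,\Gamma\big(1+\tfrac1s\big)h
+\Gamma\big(1+\tfrac2s\big)\Big).
$$
So $(\log m)''(0)$ has the sign of
$\Gamma(1+\frac2s)-2\Gamma(1+\frac1s)^2$. The quotient
$\Gamma(1+2\sigma)/\Gamma(1+\sigma)^2$ equals $2$ at $\sigma=1$, and is
strictly increasing for $\sigma>0$ because $\Gamma'/\Gamma$ is. As $s<1$, we
get $(\log m)''(0)>0$. Hence there are $0<h_0<h_2<1$, depending only on $s$,
whose midpoint $h_1$ satisfies $m(h_1)^2<m(h_0)m(h_2)$.

Let $\tau_0=\log m(h_0)$, $\tau_2=\log m(h_2)$,
$\tau_1=(\tau_0+\tau_2)/2$, and $x^i=(h_i,1+\tau_i/\al,0)$. Then $x^1$ is
the midpoint of $x^0$ and $x^2$, and $d(x^i)^\al\to e^{\tau_i}$. By
\eqref{Z},
$$
\frac{\mu_p}S\,w(x^i)^{p-1}\longrightarrow\frac{e^{\tau_i}}{m(h_i)} .
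$$
The limit is $1$ for $i=0,2$, and is larger than $1$ for $i=1$. For large
$p$ this contradicts the quasiconvexity of $w$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:cap}.}
Fix $p$ such that Theorem \ref{th:cone} holds and $sp\ge3$, and fix $N>sp$.
For $R\ge1$ let $u_R$ be the capacitary potential of the convex body
$$
K_R=K\times\overline{B_R}\subset\R^3\times\R^{N-3}.
$$
Suppose that every $u_R$ has convex superlevel sets. Let $V_R$ be the
positive multiple of $1-u_R$ for which $\int V_R^{p-1}\omega=1$. It is
nonnegative and quasiconvex, vanishes on $K_R$, and solves $\cL V_R=0$
outside $K_R$.

The sets $K_R$ satisfy the density condition in (R2) uniformly in $R$. So
each $V_R$ is continuous, and by \eqref{sep} the family is locally bounded.
By (R2), a sequence $V_R$ with $R\to\infty$ converges locally uniformly to a
quasiconvex function $w\ge0$ that vanishes on $K\times\R^{N-3}$. The closed
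convex sets $\{w\le t\}$, $t\ge0$, contain the subspace
$\{0\}\times\R^{N-3}$. Hence $w$ depends only on the first three variables.
By Fatou's lemma,
\begin{equation}\label{defect}
f:=1-\int_{\R^N}w^{p-1}\omega\ \ge0 .
\end{equation}

We claim that $w$ is a viscosity solution of $\cL w=f$ outside
$K\times\R^{N-3}$. Let $\vp\ge w$ be admissible at a point $x$ of this open
set, with $\vp(x)=w(x)$. Take a small closed ball $B$ centered at $x$, and
put $\vp_\eta=\vp+\eta|\cdot-x|$ with $\eta>0$. The maximum of
$V_R-\vp_\eta$ over $B$ is attained at points $x_R\to x$. By Lemma
\ref{lm:visc},
\begin{multline*}
\int_Bg(\vp_\eta(x_R)-\vp_\eta(y))J(x_R-y)\,dy\\
+\int_{\R^N\setminus B}g(V_R(x_R)-V_R(y))J(x_R-y)\,dy\le0 .
\end{multline*}
On bounded sets we pass to the limit by dominated convergence. As
$|y|\to\infty$ we have $J(x_R-y)/\omega(y)\to1$ uniformly in $R$. Also
$$
g(V_R(x_R)-V_R(y))=-V_R(y)^{p-1}+O\big(1+V_R(y)^{p-2}\big).
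$$
By H\"older's inequality, the integral of the error term against $\omega$
over $\{|y|>r\}$ tends to $0$ as $r\to\infty$, uniformly in $R$. Finally,
$$
\lim_{r\to\infty}\lim_{R\to\infty}\int_{|y|>r}V_R^{p-1}\omega=f .
$$
Letting $R\to\infty$ and then $\eta\to0$, we obtain
$$
\int_Bg(\vp(x)-\vp(y))J(x-y)\,dy
+\int_{\R^N\setminus B}g(\vp(x)-w(y))J(x-y)\,dy\le f .
$$
Since $\vp\ge w$, it follows that $\cL\vp(x)\le f$. Touching from below is
handled in the same way, and the claim is proved.

By \eqref{lift}, $w$ is a viscosity solution of $\cL w=f/b_{N,3}$ in
$\R^3\setminus K$. Theorem \ref{th:cone} gives $w\equiv0$ and $f=0$, which
contradicts \eqref{defect}. \qed

\section{Application}\label{sec:appl}

In Theorem \ref{th:tor} the threshold for $p$ depends on the domain, and
hence on $N$. Here we remove this dependence, which gives examples also in
the Sobolev range $sp<N$. We show as well that corners and flat pieces are
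not needed.

\begin{Theorem}\label{th:smooth}
For each $0<s<1$ there is $p_0(s)$ such that the following holds for all
$p\ge p_0(s)$.
\begin{enumerate}
\item For every $N\ge2$, some smooth, bounded, uniformly convex domain in
$\R^N$ has a torsion function with a nonconvex superlevel set.
\item For every $N>sp$, some smooth, uniformly convex body in $\R^N$ has a
capacitary potential with a nonconvex superlevel set.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Q$ be the unit square in $\R^2$, and take the points \eqref{points} for
$Q$. Let $\vp$ be given by Lemma \ref{lm:upper} at $x^1$, with
$\ka_0=\vartheta k_2/3$. Let $\psi_0$ and $\psi_2$ be given by Lemma
\ref{lm:lower} at $x^0$ and $x^2$, with $\ka=0$ and
$\ka=k_2-\vartheta k_2/3$ respectively. For $p\ge p_0(s)$ we have
\begin{equation}\label{gap}
\vp(x^1)<\min\{\psi_0(x^0),\psi_2(x^2)\}.
\end{equation}
Fix such a $p$. For $N=2$ the torsion function of $Q$ lies between these
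barriers, and so has a nonconvex superlevel set.

Let $N\ge3$, and write points as $(x,z)\in\R^2\times\R^{N-2}$. Let $U_R$ be
the multiple of the torsion function of $Q\times B_R$ that solves
$\cL U_R=b_{N,2}$. By \eqref{lift}, the argument used for Theorem
\ref{th:layer} gives $U_R(x,z)\le\vp(x)$. We claim that
\begin{equation}\label{liminf}
\liminf_{R\to\infty}U_R(x^i,0)\ge\psi_i(x^i),\qquad i=0,2 .
\end{equation}
Otherwise, put $h_R(z)=(\max\psi_i)\min\{|z|/R,1\}$. For some $\eta>0$ and a
sequence $R\to\infty$, the maximum of $\psi_i-h_R-U_R$ is at least $\eta$.
It is attained at a point of $\{\psi_i\ge\eta\}\times B_R$. At this point
$\cL(\psi_i-h_R)\ge b_{N,2}$ by \eqref{touch}, and
$\cL\psi_i\le b_{N,2}/2$ by \eqref{lift}. On the other hand, on
$\{\psi_i\ge\eta\}\times B_R$,
$$
|\cL(\psi_i-h_R)-\cL\psi_i|\le
C\int_{\R^N}\min\{|y|,1\}^{p-2}\min\{|y|/R,1\}J(y)\,dy ,
$$
with $C$ independent of $R\ge1$. The right-hand side tends to $0$, a
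contradiction. By \eqref{gap} and \eqref{liminf}, $U_R$ has a nonconvex
superlevel set for large $R$.

It remains to smooth the examples. Let $\Om$ be one of the domains just
found, translated so that $0\in\Om$, and let $u$ be its torsion function.
Given $\lambda>1$, choose a smooth uniformly convex domain $\Om'$ with
$\Om\subset\Om'\subset\lambda\Om$. By comparison and scaling, its torsion
function $u'$ satisfies
$$
u\le u'\le\lambda^\ga u(\cdot/\lambda).
$$
Since $u$ is continuous, the strict inequality at three collinear points
persists for $\lambda$ close to $1$. The body in Theorem \ref{th:cap} is
treated in the same way, using $u\le u'\le u(\cdot/\lambda)$.
\end{proof}

The power $u^{(p-1)/(sp)}$ of the torsion function scales like a length. It
is the power that appears in Theorem \ref{th:local} for $s=1$ and in Theorem
\ref{th:linear} for $p=2$. Its concavity fails already in dimension one.

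\begin{Theorem}\label{th:interval}
Let $0<s<1$ and $N\ge1$. Let $\Om\subset\R^N$ be a bounded convex domain
with a flat point, for instance an interval. For all sufficiently large
$p$, the function $u_p^{(p-1)/(sp)}$ is not concave in $\Om$.
\end{Theorem}

\begin{proof}
Let $\xi$ be a flat point and $r_p=(\log p/p)^{1/s}$. For fixed $\tau>0$,
Theorem \ref{th:layer} with $t_p=\tau r_p$ and $a=\tau^s$ gives
$$
\frac\al{\log p}\left(\frac{u_p(\xi+\tau r_p\nu)^{1/\ga}}{A^{1/\al}r_p}
-\tau\right)\longrightarrow\tau\Big(1-\frac{\tau^s}{D(\xi)^s}\Big)_+ .
$$
If $u_p^{1/\ga}$ were concave along a sequence $p\to\infty$, the limit would
be concave on $(0,\infty)$. This is impossible, since the limit is positive
for $\tau<D(\xi)$ and vanishes for $\tau\ge D(\xi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM} A. Chambolle, E. Lindgren, R. Monneau, \emph{A H\"older
infinity Laplacian}, ESAIM Control Optim. Calc. Var. 18 (2012), 799--835.

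\bibitem{CL} C. Clark, R. S. Laugesen, \emph{Brunn--Minkowski inequalities
for Riesz capacity in all dimensions}, arXiv:2611.19258.

\bibitem{CS} A. Colesanti, P. Salani, \emph{The Brunn--Minkowski inequality
for $p$-capacity of convex bodies}, Math. Ann. 327 (2003), 459--479.

\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube, H. Prasad,
\emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686.

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, \emph{Local behavior of
fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33
(2016), 1279--1299.

\bibitem{FP} R. Ferreira, M. P\'erez-Llanos, \emph{Limit problems for a
fractional $p$-Laplacian as $p\to\infty$}, NoDEA Nonlinear Differential
Equations Appl. 23 (2016), Art. 14.

\bibitem{GS} M. Gallo, M. Squassina, \emph{Concavity and perturbed concavity
for $p$-Laplace equations}, arXiv:2405.05404.

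\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level
sets for elliptic problems in convex domains or convex rings: two
counterexamples}, Amer. J. Math. 138 (2016), 499--527.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Global
H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32
(2016), 1353--1392.

\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren, \emph{Equivalence of
solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl.
132 (2019), 1--26.

\bibitem{KKP} J. Korvenp\"a\"a, T. Kuusi, G. Palatucci, \emph{The obstacle
problem for nonlinear integro-differential operators}, Calc. Var. Partial
Differential Equations 55 (2016), Art. 63.

\bibitem{Ku} T. Kulczycki, \emph{On concavity of solutions of the Dirichlet
problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar
regions}, J. Eur. Math. Soc. 19 (2017), 1361--1420.

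\bibitem{Le} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch.
Rational Mech. Anal. 66 (1977), 201--224.

\bibitem{LS} J. Li, S. Shi, \emph{Strict concavity of the torsion function
for the restricted half-Laplacian in bounded convex domains},
arXiv:2608.19586.

\bibitem{LL} E. Lindgren, P. Lindqvist, \emph{Fractional eigenvalues}, Calc.
Var. Partial Differential Equations 49 (2014), 795--826.

\bibitem{NR} M. Novaga, B. Ruffini, \emph{Brunn--Minkowski inequality for the
$1$-Riesz capacity and level set convexity for the $1/2$-Laplacian}, J.
Convex Anal. 22 (2015), 1125--1134.

\bibitem{Sa} S. Sakaguchi, \emph{Concavity properties of solutions to some
degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4) 14 (1987), 403--421.

\bibitem{SPC} \emph{Sharp power concavity for fractional torsion and Poisson
problems in bounded convex domains}, preprint, arXiv:2612.16891.

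\end{thebibliography}

\end{document}
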